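\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bu}{\bar u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Global Optimality Guarantees for the Alternating Direction Method of Multipliers on Nonconvex and Discrete Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convergence theory of the alternating direction method of multipliers (ADMM) for nonconvex problems mainly concerns stationary points, and relies on smoothness and a large penalty. In this paper we compare the ADMM iterates with the \emph{global} optimum. We consider linearly coupled problems with one convex block and any number of arbitrary blocks, which may be nonsmooth, discontinuous or integer valued. We prove that the ADMM with a random update order and a constant damping of the dual step reaches the global optimum, at the rate $O(1/T)$, up to an explicit error term. This holds for every penalty and every starting point, with constants that do not depend on the number of blocks, the dimensions or the constraint matrices. For $K$ bounded blocks, the relative errors in objective and feasibility can be made $O(K^{-1/2})$. When the costs are randomly perturbed, the iterates attain the Shapley--Folkman bound on infeasibility up to a logarithmic factor. When the duality gap is zero and the Lagrangian grows quadratically, they converge to a global minimizer for all penalties below a threshold independent of $K$. Examples show that the random order, the damping and the error term are each necessary. For the \emph{consensus} problem, we obtain a corresponding guarantee for the unmodified ADMM, with a sharp penalty threshold.
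\end{abstract}

\noindent{\bf AMS(MOS) Subject Classifications:} 90C26, 90C11, 49M27.

\section{Introduction}

We study the problem
\begin{equation}\label{eq:P}
\begin{split}
\min&\quad f(x):=\sum_{k=0}^{K}g_k(x_k)\\
{\rm s.t.}&\quad r(x):=\sum_{k=0}^{K}A_kx_k-q=0,\qquad x_k\in X_k,\quad k=0,\dots,K,
\end{split}
\end{equation}
where $A_k\in\R^{M\times N_k}$, $X_k\subseteq\R^{N_k}$ and $g_k:X_k\to\R$. Block $0$ is convex. It can represent a regularizer, a shared cost or a slack variable, and it may be absent. The blocks $1,\dots,K$, called \emph{agents}, have arbitrary costs $g_k$ and arbitrary sets $X_k$. For a penalty $\rho>0$, write
\[
L(x;y)=f(x)+\ip{y}{r(x)}+\frac{\rho}{2}\|r(x)\|^2
\]
for the augmented Lagrangian. To \emph{update block $k$} means to replace $x_k$ by a global minimizer of $L$ over $X_k$, with all other variables at their current values.

\begin{center}
\fbox{\begin{minipage}{5.3in}
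\smallskip
\centerline{\bf Algorithm 0. The Classical ADMM for Problem \eqref{eq:P}}
\smallskip
Given $(x^t,y^t)$, update blocks $1,\dots,K$ and then block $0$. Call the result $x^{t+1}$.

Set $y^{t+1}=y^t+\rho\,r(x^{t+1})$.
\smallskip
\end{minipage}}
\end{center}

The method goes back to \cite{GM75,GM76}. It converges for two convex blocks \cite{EB92,Boyd}, and it can diverge for three \cite{CHYY}. Two remedies are relevant here. Hong and Luo \cite{HL} shortened the dual step by a problem-dependent factor. Sun, Luo and Ye \cite{SLY} permuted the blocks at random and proved that the expected iterates converge for linear systems; see \cite{CLLY} for convex quadratic programs and \cite{GXZ} for independent sampling of convex blocks.

Hong, Luo and Razaviyayn \cite{HLR} set out to explain why the ADMM also performs well without convexity. They showed that for consensus and sharing problems with a smooth last block, a large penalty makes $L$ decrease, so that limit points are stationary. Li and Pong \cite{LP} obtained a related result. The theory has since been extended to wider classes of functions, to tight penalty bounds, and to modified methods that need no smooth last block \cite{WYZ,TP,ZL,KM,MMS}. Its conclusion is still stationarity. This says little about the quality of a solution. For example, every feasible point of an integer program is stationary, and yet the ADMM is a successful heuristic for such programs \cite{TMBB,MZY}. Stronger conclusions have needed additional structure or machinery. Barber and Sidky \cite{BS} assume restricted strong convexity, and Sun, Sun and Yin \cite{SSY} accumulate nonconvex cuts.

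A separate literature shows that \eqref{eq:P} is close to its convex relaxation when $K$ is large. This is a consequence of the Shapley--Folkman lemma \cite{Starr,AE}. Algorithms that exploit it use dual subgradient or Frank--Wolfe steps on the relaxation, together with a device for recovering a point of the original sets \cite{Vuj,BLOPW,DTA,DTP}. The closest work to ours is that of Udell and Boyd \cite{UB}, who obtain a near-optimal point by running the ADMM on the \emph{convexified} problem. Boland et al.\ \cite{Bol} likewise apply an ADMM-type method to convex hulls. To our knowledge, no comparable guarantee was known when the ADMM is run on the nonconvex problem itself.

We provide such a guarantee. Let $d^*$ be the optimal value of the convex relaxation, which is a lower bound on the global minimum $f^*$ of \eqref{eq:P}. Let $y^*$ be a multiplier of the relaxation, and put
\begin{equation}\label{eq:G}
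G(x):=f(x)+\ip{y^*}{r(x)}-d^*\ \ge 0,\qquad P(x):=G(x)+\rho\|r(x)\|^2 .
\end{equation}
A point with small $P$ is nearly feasible, and its cost is not much more than $f^*$. Suppose that the agents are updated in a fresh random order in each iteration, that block $0$ joins them with probability $1/2$, and that the dual step is $\rho/1000$. Our main result, Theorem \ref{thm:main}, gives for every $\rho>0$ and every starting point
\begin{equation}\label{eq:intro}
\frac1{T+1}\sum_{t=0}^{T}\E P(x^t)\le\frac{C_0}{T+1}+3\,\cE(1000\rho).
\end{equation}
Here $C_0$ measures the initial error, and $\cE$ measures the failure of $G$ to grow quadratically. Three estimates of $\cE$ lead to three conclusions.
\begin{enumerate}
\item One always has $\cE(\lambda)\le\lambda\sum_{k\ge1}{\rm diam}(A_kX_k)^2$. For $K$ agents of bounded size, the constraint violation is therefore $O(\sqrt K)$, whereas that of an arbitrary point can be of order $K$. A similar bound holds for the cost (Corollary \ref{cor:many}).
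\item If the costs are randomly perturbed and $\rho$ is of order $1/K$, the violation is $O(\sqrt{M\log K})$ (Theorem \ref{thm:smoothed}). The Shapley--Folkman bound, which is an existence statement, is of order $\sqrt M$.
\item If there is no duality gap and $G$ grows quadratically with modulus $\mu$, the error term vanishes for $\rho\le\mu/2000$. The iterates then converge to global optimality almost surely (Corollary \ref{cor:exact}).
\end{enumerate}
These statements concern the iterates themselves, so no convex envelope is computed and nothing is rounded. The penalty plays a different role than in \cite{HLR}: it need not be large, and increasing it can worsen the solution.

Section \ref{sec:cons} treats Algorithm 0 by a short argument. That argument is sharp for consensus problems, but loses a factor $K$ for sharing problems, where it gives no useful bound on infeasibility. Section \ref{sec:share}, the main part of the paper, removes this factor. Section \ref{sec:ext} discusses extensions and limitations.

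\section{The Nonconvex Consensus Problem}\label{sec:cons}

\subsection{The Basic Problem}

The consensus problem is
\begin{equation}\label{eq:cons}
\min\ \sum_{k=1}^Kg_k(x_k)+g_0(x_0)\qquad{\rm s.t.}\quad x_k=x_0\ \ (k\ge1),\qquad x_k\in X_k\ \ (k\ge0).
\end{equation}
It is an instance of \eqref{eq:P} in which $A_1,\dots,A_K$ have mutually orthogonal ranges. We state the hypotheses for the general problem, since they are used throughout the paper.

\medskip\noindent{\bf Assumption A.}
\begin{itemize}
\item[A1.] $X_0$ and $g_0$ are convex. For all $k\ge0$ and $v\in\R^M$, the function $g_k(\cdot)+\frac\rho2\|A_k\cdot-v\|^2$ attains its minimum on $X_k$.
\item[A2.] There are $y^*\in\R^M$, a point $\xi_0\in X_0$ and finitely supported random vectors $\xi_k\in X_k$, $k\ge1$, with $\sum_{k=0}^KA_k\E\xi_k=q$. For each $k\ge0$, every value of $\xi_k$ minimizes $g_k(\cdot)+\ip{y^*}{A_k\cdot}$ over $X_k$.
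\end{itemize}
We comment briefly on these conditions.
\begin{itemize}
\item A1 makes the updates well defined. Ties may be broken by any fixed rule that depends only on $k$ and the current $(x,y)$.
\item A2 says that the convex relaxation $\min\{\sum_k\E g_k(\xi_k):\sum_kA_k\E\xi_k=q\}$, taken over distributions on the sets $X_k$, has a solution and a multiplier. Its value is $d^*=\sum_k\E g_k(\xi_k)$. A positive duality gap is allowed.
\item By convex duality, A2 holds if the relaxation is a linear program with a finite value. It also holds if the $X_k$ are compact, the $g_k$ are continuous, and $q$ lies in the relative interior of $\sum_k{\rm conv}(A_kX_k)$.
\item No smoothness, rank condition or assumption on the iterates is imposed. The algorithms do not use $y^*$ or $\xi$.
\end{itemize}

For $x\in\prod_kX_k$ define
\[
z_k:=A_k(x_k-\E\xi_k),\qquad G_k(x_k):=g_k(x_k)-\E g_k(\xi_k)+\ip{y^*}{z_k},\qquad S(x):=\sum_{k=1}^K\E_\xi\|A_k(x_k-\xi_k)\|^2 .
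\]
By A2 we have $G_k\ge0$, $G_k(\xi_k)=0$ and $r(x)=\sum_{k\ge0}z_k$. Moreover, $\sum_{k\ge 0}G_k(x_k)$ is the function $G(x)$ of \eqref{eq:G}. It follows that
\begin{equation}\label{eq:fgap}
d^*\le f^*,\qquad |f(x)-d^*|\le G(x)+\|y^*\|\,\|r(x)\|.
\end{equation}
The error term in our bounds is
\begin{equation}\label{eq:E}
\cE(\lambda):=\sup_{x\in\prod_kX_k}\{\lambda S(x)-G(x)\}\ \in[0,\infty],\qquad\lambda>0 .
\end{equation}
It is nondecreasing in $\lambda$. It is a sum of one term per agent, and block $0$ contributes nothing. Clearly
\begin{equation}\label{eq:diam}
\cE(\lambda)\le\lambda\cD^2,\qquad\text{where}\quad\cD^2:=\sum_{k=1}^K{\rm diam}(A_kX_k)^2 .
\end{equation}
The next condition will be imposed only when we claim exact convergence.

\medskip\noindent{\bf Assumption B.} A2 holds with a deterministic $\xi=x^*$, and there is $\mu>0$ such that
\[
G_k(x_k)\ge\frac\mu2\|A_k(x_k-x_k^*)\|^2\qquad\text{for all }k\ge1,\ x_k\in X_k .
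\]

Under Assumption B, $x^*$ is a global minimizer, $d^*=f^*$ and $\cE(\mu/2)=0$. The functions $G_k$ may still have any number of local minima. For finite sets $X_k$, the growth condition holds as soon as $x_k^*$ is the only zero of $G_k$.

\medskip\noindent{\bf Normalization.} In the lemmas below, and in the proofs of Theorems \ref{thm:classical} and \ref{thm:main}, we replace $g_k$ by $G_k$, $(A_k,q)$ by $\sqrt\rho\,(A_k,q)$, and $y$ by $(y-y^*)/\sqrt\rho$. The primal iterates are unchanged, and $\cE(\lambda)$ in the new units is $\cE(\lambda\rho)$ in the old ones. Thus we may take $\rho=1$ and $y^*=0$, so that
\begin{equation}\label{eq:Lnorm}
L(x;y)=G(x)+\ip{y}{r(x)}+\tfrac12\|r(x)\|^2=G(x)+\tfrac12\|w\|^2-\tfrac12\|y\|^2,\qquad w:=y+r(x).
\end{equation}
We call $w$ the \emph{price}. An update of block $k$ at price $w$ minimizes $G_k(x_k')+\frac12\|w+A_k(x_k'-x_k)\|^2$ over $x_k'\in X_k$. We abbreviate $r^t=r(x^t)$ and $S^t=S(x^t)$.

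\subsection{The Classical ADMM}

Let $\chi\ge0$ be the smallest number such that, for all vectors $a_k$ and $b_k$ in the range of $A_k$,
\[
\sum_{1\le k<j\le K}\ip{a_k}{b_j}\le\chi\Big(\sum_{k=1}^K\|a_k\|^2\Big)^{1/2}\Big(\sum_{k=1}^K\|b_k\|^2\Big)^{1/2}.
\]
We have $\chi\le K-1$ in general, and $\chi=0$ for \eqref{eq:cons}. In place of $L$, we use a variant of the Douglas--Rachford potential from the convex theory \cite{EB92}.

\begin{lemma}\label{lem:classical}
Suppose Assumption A holds. For Algorithm 0 and $t\ge1$, let
\[
U^t:=\tfrac12\|y^t-z_0^t\|^2-G_0(x_0^t)+\tfrac\chi2S^t .
\]
Then $U^t\ge0$ and
\[
U^{t+1}+G(x^{t+1})+\tfrac12\|r^{t+1}\|^2\le U^t+\tfrac12(1+4\chi)S^{t+1}.
\]
\end{lemma}

\begin{proof}
For $t\ge1$, convexity shows that $x_0^t$ minimizes $G_0(\cdot)+\ip{y^t}{A_0\cdot}$ over $X_0$. Hence
\begin{equation}\label{eq:c0}
G_0(x_0^t)+\ip{y^t}{z_0^t}\le0,\qquad\ip{r^{t+1}}{z_0^{t+1}-z_0^t}\le0 .
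\end{equation}
The first inequality gives $U^t\ge0$.

Let $\delta_k=z_k^{t+1}-z_k^t$ and $z=\sum_{k\ge1}z_k^{t+1}$. The price just after the update of agent $k$ is $w_k=w_K-\sum_{j>k}\delta_j$, where $w_K=y^t+z+z_0^t$. Comparing $x_k^{t+1}$ with $\xi_k$ and averaging over $\xi_k$, we get
\[
G_k(x_k^{t+1})+\ip{w_k}{z_k^{t+1}}\le\tfrac12\E_\xi\|A_k(x_k^{t+1}-\xi_k)\|^2 .
\]
Sum over the agents. Since $\sum_{k\ge1}\|z_k\|^2\le S(x)$ for every $x$, we obtain
\begin{equation}\label{eq:c1}
\sum_{k\ge1}G_k(x_k^{t+1})+\ip{w_K}{z}\le\tfrac12S^{t+1}+\chi\sqrt{S^{t+1}}\big(\sqrt{S^t}+\sqrt{S^{t+1}}\big)\le\tfrac{1+3\chi}2S^{t+1}+\tfrac\chi2S^t .
\end{equation}
Put $\zeta^t=y^t-z_0^t$. Then $\zeta^{t+1}=y^t+z$ and
\[
p:=\zeta^{t+1}-\zeta^t=z+z_0^t=r^{t+1}-(z_0^{t+1}-z_0^t).
\]
By \eqref{eq:c0}, $\|p\|\ge\|r^{t+1}\|$. Finally,
\[
\tfrac12\|\zeta^{t+1}\|^2-\tfrac12\|\zeta^t\|^2+\tfrac12\|p\|^2=\ip{p}{\zeta^{t+1}}=\ip{w_K}{z}+\ip{y^t}{z_0^t}.
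\]
Bounding the last two terms by \eqref{eq:c1} and \eqref{eq:c0} proves the claim.
\end{proof}

\begin{theorem}\label{thm:classical}
Suppose Assumption A holds, and let $\hat\rho=(1+4\chi)\rho$. Algorithm 0 has the following properties from every starting point.
\begin{enumerate}
\item For every $\mu>\hat\rho$ and $T\ge1$, with $U^1$ as in Lemma \ref{lem:classical},
\[
\frac1T\sum_{t=2}^{T+1}\Big[\Big(1-\frac{\hat\rho}{\mu}\Big)G(x^t)+\frac\rho2\|r^t\|^2\Big]\le\frac{U^1}{T}+\frac{\hat\rho}{\mu}\,\cE(\mu/2).
\]
\item If Assumption B holds and $\hat\rho<\mu$, then $f(x^t)\to f^*$ and $A_kx_k^t\to A_kx_k^*$ for all $k\ge 0$. In particular, for the consensus problem \eqref{eq:cons}, the iterates converge to the global minimizer whenever $\rho<\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the original units, the last term in Lemma \ref{lem:classical} is $\frac{\hat\rho}2S^{t+1}$. By \eqref{eq:E}, it is at most $\frac{\hat\rho}\mu\big(G(x^{t+1})+\cE(\mu/2)\big)$. Summation gives part 1.

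Under Assumption B we have $\cE(\mu/2)=0$, so $G(x^t)\to0$ and $r^t\to0$. The growth condition gives $z_k^t\to0$ for $k\ge1$, and therefore also $z_0^t\to0$. Convergence of $f(x^t)$ follows from \eqref{eq:fgap}.
\end{proof}

The threshold for the consensus problem cannot be raised. Take $K=1$, $X_1=\{0,1\}$, $g_1(x)=\mu x/2$, $X_0=\R$ and $g_0=0$. Assumption B holds with $x^*=0$ and $y^*=0$. For every $\rho>\mu$, the nonoptimal point $x_0=x_1=1$, $y=0$ is a fixed point of Algorithm 0.

\section{The Nonconvex Sharing Problem}\label{sec:share}

\subsection{The Basic Problem and the Algorithm}

In the sharing problem the agents draw on common resources:
\begin{equation}\label{eq:share}
\min\ F(x_1,\dots,x_K):=\sum_{k=1}^Kg_k(x_k)+\ell\Big(\sum_{k=1}^KA_kx_k\Big)\qquad{\rm s.t.}\quad x_k\in X_k .
\end{equation}
We take $\ell$ convex and allow the value $+\infty$, so that equality and inequality constraints on the resources are included. This is \eqref{eq:P} with $g_0=\ell$, $X_0={\rm dom}\,\ell$, $A_0=-I$ and $q=0$. The analysis below applies to every problem of the form \eqref{eq:P}.

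Here $\chi$ can be of order $K$. Theorem \ref{thm:classical} and \eqref{eq:diam} then give $\|r\|^2=O(K\cD^2)$. This is no information at all: when block $0$ is absent, every point satisfies $\|r\|^2\le K\cD^2$. The loss is real (Proposition \ref{prop:sharp}), and we avoid it by combining the random order of \cite{SLY} with a damped dual step.

\begin{center}
\fbox{\begin{minipage}{5.3in}
\smallskip
\centerline{\bf Algorithm 1. The Randomly Permuted ADMM for Problem \eqref{eq:P}}
\smallskip
Given $(x^t,y^t)$, draw $\theta\in\{0,1\}$ uniformly.

Let $\cC=\{1,\dots,K\}$ if $\theta=0$, and $\cC=\{0,1,\dots,K\}$ if $\theta=1$.

Update each block of $\cC$ once, in a uniformly random order. Call the result $x^{t+1}$.

Set $y^{t+1}=y^t+\tau\rho\,r(x^{t+1})$.
\smallskip
\end{minipage}}
\end{center}

The random choices are independent across iterations. We call the pass through $\cC$ a \emph{sweep}. A finite number of iterations has finitely many outcomes, so the expectations below are finite.

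The difficulty is that each agent responds to a different price, and during a sweep the price can move by as much as $\sum_k{\rm diam}(A_kX_k)$. We show that the prices seen by the agents nevertheless have almost the same \emph{expectation} (Lemma \ref{lem:price}). The current point is then nearly a best response to one common price (Lemma \ref{lem:sweep}). Finally, the distance between this common price and $w$ obeys a contracting recursion across sweeps, which leads to a potential function (Lemma \ref{lem:pot}).

\subsection{Analysis of a Single Sweep}

Fix $(x,y)$, the price $w=y+r(x)$, and the set $\cC$. We use the standard device of generating the order from independent arrival times $s_k$, $k\in\cC$, uniform on $[0,1]$. Let $x^+$ be the result of the sweep. Let $\delta_k=A_k(x_k^+-x_k)$, and let $\Delta_k\ge0$ be the decrease of $L$ at the update of block $k$. Define
\[
w(s):=w+\sum_{k:\,s_k\le s}\delta_k,\qquad m(s):=\E w(s),\qquad V(s):=\E\|w(s)-m(s)\|^2,
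\]
\[
\bu:=\int_0^1m(s)\,ds,\qquad u_k:=\E\,w(s_k-),\qquad\Delta:=\E\sum_{k\in\cC}\Delta_k,\qquad Q:=\E\sum_{k\in\cC}\|\delta_k\|^2 .
\]
Thus $u_k$ is the expected price seen by block $k$. In this subsection, sums over $k$ run over $\cC$ unless stated otherwise.

\begin{lemma}\label{lem:price}
Suppose Assumption A holds. Then
\[
\int_0^1V(s)\,ds\le3Q,\qquad\sum_k\|u_k-\bu\|^2\le18Q .
\]
\end{lemma}

\begin{proof}
Let $\pi(s)$ be the ordered list of the blocks that have arrived by time $s$. The price $w(s)$ is a function of $\pi(s)$. On the event $\{s_k>s\}$, so is the step $\delta_k(s)$ that block $k$ would take if it came next. For $s<1$ write $\E_k=\E[\,\cdot\mid s_k>s]$. For any function $\Psi$ of lists,
\begin{equation}\label{eq:clock}
\frac{d}{ds}\E\Psi(\pi(s))=\sum_k\E_k\big[\Psi(\pi(s)k)-\Psi(\pi(s))\big],\qquad
\E\Psi(\pi(s_k-))=\int_0^1\E_k\Psi(\pi(s))\,ds,
\end{equation}
where $\pi k$ is the list $\pi$ with $k$ appended. The first formula holds because a waiting block arrives at rate $1/(1-s)$, and block $k$ is waiting with probability $1-s$. The second holds because the law of $\pi(s-)$ given $s_k=s$ is the law of $\pi(s)$ given $s_k>s$.

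Set $u_k(s)=\E_kw(s)$ and $\nu(s)=\sum_k\E_k\|\delta_k(s)\|^2$. By \eqref{eq:clock}, $u_k=\int_0^1u_k(s)\,ds$ and $Q=\int_0^1\nu(s)\,ds$.

The variables $\eta_k=(\mathbf 1\{s_k>s\}-(1-s))/\sqrt{s(1-s)}$ are orthonormal, and
\[
\E[(w(s)-m(s))\eta_k]=\sqrt{(1-s)/s}\,\big(u_k(s)-m(s)\big).
\]
Bessel's inequality, used as in the Fourier analysis of Boolean functions \cite{OD}, gives
\begin{equation}\label{eq:bessel}
\sum_k\|u_k(s)-m(s)\|^2\le\frac{s}{1-s}V(s).
\end{equation}

Next we bound $V$. Let $\delta$ and $\delta'$ be steps of block $k$ from $x_k$ at the prices $v$ and $v'$. Adding the two inequalities that express their optimality gives $\ip{v-v'}{\delta-\delta'}\le0$. This uses global minimization, but no convexity. Applying it to two independent copies of $\pi(s)$ under $\E_k$, we get
\[
\E_k\ip{w(s)-u_k(s)}{\delta_k(s)}\le0 .
\]
Now apply \eqref{eq:clock} to $w(s)$ and to $\|w(s)\|^2$, and then use \eqref{eq:bessel}:
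\begin{align*}
V'(s)&=2\sum_k\E_k\ip{w(s)-m(s)}{\delta_k(s)}+\nu(s)\\
&\le2\sum_k\ip{u_k(s)-m(s)}{\E_k\delta_k(s)}+\nu(s)\le2\sqrt{\frac{s}{1-s}V(s)\nu(s)}+\nu(s).
\end{align*}
For $\epsilon>0$, the derivative of $\big(V(s)+\int_s^1\nu+\epsilon\big)^{1/2}$ is therefore at most $\sqrt{\nu(s)s/(1-s)}$. Integrate from $0$, where $V(0)=0$, apply the Cauchy--Schwarz inequality, and let $\epsilon\to0$. This yields
\[
\sqrt{V(s)}\le\sqrt Q\,\big(1+\sqrt{\Lambda(s)}\big),\qquad\Lambda(s):=\int_0^s\frac{a\,da}{1-a}\le\log\frac1{1-s}.
\]
Since $\int_0^1\Lambda=1/2$, we have $\int_0^1V\le2Q(1+\frac12)=3Q$. By Minkowski's inequality and \eqref{eq:bessel},
\[
\Big(\sum_k\|u_k-\bu\|^2\Big)^{1/2}\le\sqrt Q\int_0^1\frac{\sqrt s+\sqrt{-\log(1-s)}}{\sqrt{1-s}}\,ds=\Big(\frac\pi2+\sqrt{2\pi}\Big)\sqrt Q\le\sqrt{18Q}.\qedhere
\]
\end{proof}

For $c\ge\frac12$, we measure how far $x_k$ is from being a best response to a price $u$ by
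\[
\gamma_k^{c}(x_k;u):=\sup_{x_k'\in X_k}\Big\{G_k(x_k)-G_k(x_k')-\ip{u}{A_k(x_k'-x_k)}-c\|A_k(x_k'-x_k)\|^2\Big\}.
\]
The superscript $c$ is a parameter, not a power. This quantity is finite by A1, nonnegative, convex in $u$ and nonincreasing in $c$. We have $\Delta_k=\gamma_k^{1/2}(x_k;w(s_k-))$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\gamma_k^{1/2}(x_k;u_k)\le\E\Delta_k .
\end{equation}
The inequalities $\ip{v-u}{d}-\frac12\|d\|^2\le\frac12\|u-v\|^2$ and $2\|d-\delta_k\|^2\ge\|d\|^2-2\|\delta_k\|^2$, applied with $d=A_k(x_k'-x_k)$, give respectively
\begin{align}
\gamma_k^{1}(x_k;u)&\le\gamma_k^{1/2}(x_k;v)+\tfrac12\|u-v\|^2,\label{eq:F1}\\
\gamma_k^{2}(x_k^+;u)&\le\gamma_k^{1}(x_k;u)-b_k(u)+2\|\delta_k\|^2,\label{eq:F2}
\end{align}
where
\begin{equation}\label{eq:b}
b_k(u):=G_k(x_k)-G_k(x_k^+)-\ip{u}{\delta_k}\le\gamma_k^c(x_k;u)+c\|\delta_k\|^2 .
\end{equation}
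By \eqref{eq:Lnorm}, $b_k(u)=\Delta_k+\frac12\|w(s_k)-u\|^2-\frac12\|w(s_k-)-u\|^2$. Hence, almost surely, for all $u$ and all $0\le s\le s'\le1$,
\begin{equation}\label{eq:energy}
\tfrac12\|w(s')-u\|^2+\sum_{s<s_k\le s'}\Delta_k=\tfrac12\|w(s)-u\|^2+\sum_{s<s_k\le s'}b_k(u).
\end{equation}
Finally, put $\Gamma(x;u):=\sum_{k=0}^K\gamma_k^2(x_k;u)$.

\begin{lemma}\label{lem:sweep}
Suppose Assumption A holds. Then
\begin{subequations}
\begin{align}
\sum_k\gamma_k^1(x_k;\bu)&\le\Delta+9Q,\label{eq:sa}\\
\E\|w(1)-\bu\|^2&\le4\Delta+8Q,\label{eq:sb}\\
\E\sum_k\gamma_k^2(x_k^+;\bu)&\le\tfrac12\|w-\bu\|^2+11Q,\label{eq:sc}\\
\|\bu-u\|^2&\le\|w-u\|^2+\Gamma(x;u)+4Q\qquad\text{for all }u\in\R^M.\label{eq:sd}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
For \eqref{eq:sa}, use \eqref{eq:F1} with $u=\bu$ and $v=u_k$, followed by \eqref{eq:jensen} and Lemma \ref{lem:price}.

For \eqref{eq:sb}, take $s'=1$ and $u=w(s)$ in \eqref{eq:energy}, and $c=\frac12$ in \eqref{eq:b}. This gives
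\[
\E\|w(1)-w(s)\|^2\le2(1-s)\sum_k\E_k\gamma_k^{1/2}(x_k;w(s))+Q .
\]
By \eqref{eq:clock}, the integral of the right side over $[0,1]$ is at most $2\Delta+Q$. Since
\[
w(1)-\bu=\int_0^1(w(1)-w(s))\,ds+\int_0^1(w(s)-m(s))\,ds,
\]
Lemma \ref{lem:price} gives $\E\|w(1)-\bu\|^2\le2(2\Delta+Q)+6Q$.

For \eqref{eq:sc}, take $s=0$, $s'=1$ and $u=\bu$ in \eqref{eq:energy}. We obtain $\E\sum_kb_k(\bu)\ge\Delta-\frac12\|w-\bu\|^2$. Sum \eqref{eq:F2} over $k$, and insert this bound and \eqref{eq:sa}. The two terms $\Delta$ cancel.

For \eqref{eq:sd}, apply \eqref{eq:energy} on $[0,s]$ and \eqref{eq:b} with $c=2$. Each block has arrived by time $s$ with probability $s$, so
\[
\E\|w(s)-u\|^2\le\|w-u\|^2+2s\,\Gamma(x;u)+4Q .
\]
Integrate over $s$ and use Jensen's inequality.
\end{proof}

The factor $\frac12$ in \eqref{eq:sc}, together with the factor $1$ in front of $\Gamma$ in \eqref{eq:sd}, produces the contraction used next.

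\subsection{The Global Guarantee}

We return to Algorithm 1. Let $\bu^{(\theta)}$, $\Delta^{(\theta)}$ and $Q^{(\theta)}$ be the quantities of the previous subsection for a sweep from $(x^t,y^t)$ with the given value of $\theta$. Define reference prices by $v^0=0$ and $v^{t+1}=\bu^{(\theta)}$, where $\theta$ is the value actually drawn. With $w^t=y^t+r^t$, set
\[
\Phi^t:=\tfrac92\|w^t-v^t\|^2+\tfrac32\Gamma(x^t;v^t),\qquad H^t:=2\Phi^t+\|z_0^t\|^2,\qquad L^t:=L(x^t;y^t).
\]
Let $\E^t$ denote expectation conditional on the first $t$ iterations.

\begin{lemma}\label{lem:pot}
Suppose Assumption A holds. For Algorithm 1 and all $t\ge0$,
\[
L^t\le\E^t\Big[300(L^t-L^{t+1})+H^t-H^{t+1}+(300\tau+90\tau^2)\|r^{t+1}\|^2+300(S^t+S^{t+1})\Big].
\]
\end{lemma}

\begin{proof}
Write
\[
\bar\Delta=\tfrac12(\Delta^{(0)}+\Delta^{(1)}),\qquad\bar Q=\tfrac12(Q^{(0)}+Q^{(1)}),\qquad R=\E^t\sum_{k\ge1}\|\delta_k\|^2 .
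\]
Since block $0$ is convex, the objective of its subproblem at any $x_0'\in X_0$ exceeds the minimum by at least $\frac12\|A_0(x_0'-x_0^+)\|^2$. The choice $x_0'=x_0^t$ shows that $\Delta_0\ge\frac12\|\delta_0\|^2$. Therefore
\begin{equation}\label{eq:QR}
\bar Q\le R+2\bar\Delta,\qquad Q^{(0)}\le2R,\qquad R\le2S^t+2\E^tS^{t+1}.
\end{equation}
Until block $0$ arrives, a sweep with $\theta=1$ coincides with a sweep with $\theta=0$. As $s_0$ is uniform and independent of the other arrival times,
\begin{equation}\label{eq:u0}
\E^t[\,w(s_0-)\mid\theta=1\,]=\bu^{(0)}.
\end{equation}

We first derive a recursion for $\Phi^t$. By \eqref{eq:sd} with $u=v^t$, for each value of $\theta$,
\begin{equation}\label{eq:J}
\|w^t-\bu^{(\theta)}\|^2\le3\|w^t-v^t\|^2+\tfrac32\|\bu^{(\theta)}-v^t\|^2\le\Phi^t+6Q^{(\theta)}.
\end{equation}
Since $w^{t+1}=w(1)+\tau r^{t+1}$, inequality \eqref{eq:sb} gives
\begin{align*}
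\tfrac92\E^t\|w^{t+1}-v^{t+1}\|^2&\le5\,\E^t\|w(1)-v^{t+1}\|^2+45\tau^2\E^t\|r^{t+1}\|^2\\
&\le20\bar\Delta+40\bar Q+45\tau^2\E^t\|r^{t+1}\|^2 .
\end{align*}
Inequality \eqref{eq:sc} covers every term of $\Gamma(x^{t+1};v^{t+1})$ except that of block $0$ when $\theta=0$. That term is $\gamma_0^2(x_0^t;\bu^{(0)})$, which is at most $\Delta^{(1)}$ by \eqref{eq:u0} and \eqref{eq:jensen}. Using \eqref{eq:J}, we get
\[
\E^t\Gamma(x^{t+1};v^{t+1})\le\tfrac12\Phi^t+14\bar Q+\bar\Delta .
\]
These bounds add up to $\E^t\Phi^{t+1}\le\frac34\Phi^t+\frac{43}2\bar\Delta+61\bar Q+45\tau^2\E^t\|r^{t+1}\|^2$. By \eqref{eq:QR}, it follows that
\begin{equation}\label{eq:Phi}
\tfrac12\Phi^t\le2(\Phi^t-\E^t\Phi^{t+1})+287\bar\Delta+122R+90\tau^2\E^t\|r^{t+1}\|^2 .
\end{equation}

Next we compare $x^t$ with the solution of the relaxation. Take $x_k'=\xi_k$ in the definition of $\gamma_k^1$, average over $\xi_k$, and use \eqref{eq:sa} for $\theta=0$:
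\begin{equation}\label{eq:agents}
\sum_{k\ge1}\Big[G_k(x_k^t)+\ip{\bu^{(0)}}{z_k^t}\Big]\le\Delta^{(0)}+9Q^{(0)}+S^t .
\end{equation}
For block $0$ and $\theta=1$, take $x_0'=\xi_0$ in the convexity property stated at the start of the proof. The result is
\[
G_0(x_0^t)+\ip{w(s_0-)}{z_0^t}\le\Delta_0+\tfrac12\|z_0^t\|^2-\tfrac12\|z_0^{t+1}\|^2 .
\]
Take the expectation given $\theta=1$ and use \eqref{eq:u0}. Since $z_0^{t+1}=z_0^t$ when $\theta=0$, we obtain
\begin{equation}\label{eq:block0}
G_0(x_0^t)+\ip{\bu^{(0)}}{z_0^t}\le\Delta^{(1)}+\|z_0^t\|^2-\E^t\|z_0^{t+1}\|^2 .
\end{equation}
Furthermore,
\[
L^t=G(x^t)+\ip{w^t}{r^t}-\tfrac12\|r^t\|^2\le G(x^t)+\ip{\bu^{(0)}}{r^t}+\tfrac12\|w^t-\bu^{(0)}\|^2 .
\]
Insert \eqref{eq:agents}, \eqref{eq:block0} and \eqref{eq:J}, and then \eqref{eq:Phi} and $Q^{(0)}\le 2R$:
\begin{align*}
L^t&\le2\bar\Delta+12Q^{(0)}+S^t+\tfrac12\Phi^t+\|z_0^t\|^2-\E^t\|z_0^{t+1}\|^2\\
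&\le289\bar\Delta+146R+S^t+H^t-\E^tH^{t+1}+90\tau^2\E^t\|r^{t+1}\|^2 .
\end{align*}
The sweep lowers $L$ by $\bar\Delta\ge0$ in expectation, and the dual step raises it by $\tau\|r^{t+1}\|^2$. Thus
\[
\bar\Delta=\E^t\big[L^t-L^{t+1}+\tau\|r^{t+1}\|^2\big].
\]
Replace $289\bar\Delta$ by $300\bar\Delta$, substitute this identity, and bound $R$ by \eqref{eq:QR}.
\end{proof}

We can now state the main result, in the original units.

\begin{theorem}\label{thm:main}
Suppose Assumption A holds. Let $\rho>0$ and $0<\tau\le10^{-3}$, and start Algorithm 1 at any $x^0\in\prod_kX_k$ and $y^0\in\R^M$. Then, for every $T\ge1$,
\begin{equation}\label{eq:main}
\sum_{t=0}^T\E P(x^t)+\frac{\E\|y^T-y^*\|^2}{\tau\rho}\le C_0+3(T+1)\,\cE(1000\rho),
\end{equation}
where
\[
C_0=\frac{6\|y^0-y^*\|^2}{\tau\rho}+5\rho\|A_0(x_0^0-\xi_0)\|^2+1600\,P(x^0).
\]
\end{theorem}

\begin{proof}
We use the normalized units. Sum Lemma \ref{lem:pot} over $t=0,\dots,T-1$, take expectations, and drop $H^T\ge0$:
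\begin{equation}\label{eq:sum}
\E\Big[\sum_{t=0}^TL^t+299L^T\Big]\le300L^0+H^0+\E\sum_{t=0}^T\Big[(300\tau+90\tau^2)\|r^t\|^2+600S^t\Big].
\end{equation}
Put $y^{-1}=y^0-\tau r^0$. Then $y^{t-1}=y^t-\tau r^t$ for all $t\ge0$, and so
\[
L^t=G(x^t)+\frac{1+\tau}2\|r^t\|^2+\frac{\|y^t\|^2-\|y^{t-1}\|^2}{2\tau}.
\]
By \eqref{eq:Lnorm}, $L^T\ge-\frac12\|y^T\|^2$. By \eqref{eq:E}, $600S^t\le\frac35\big(G(x^t)+\cE(1000)\big)$. For $\tau\le10^{-3}$ we also have
\[
\frac{1+\tau}2-300\tau-90\tau^2\ge\frac15,\qquad\frac1{2\tau}-\frac{299}2\ge\frac1{5\tau}.
\]
Hence \eqref{eq:sum} implies
\[
\frac15\,\E\Big[\sum_{t=0}^TP(x^t)+\frac{\|y^T\|^2}\tau\Big]\le W+\frac35(T+1)\cE(1000),\qquad W:=\frac{\|y^{-1}\|^2}{2\tau}+300L^0+H^0 .
\]
It remains to bound $W$. Since $G_k\ge0$, we have $\Gamma(x^0;0)\le G(x^0)$. Therefore
\begin{gather*}
H^0\le18\|y^0\|^2+18\|r^0\|^2+3G(x^0)+\|z_0^0\|^2,\\
L^0\le G(x^0)+\tfrac12\|y^0\|^2+\|r^0\|^2,\qquad\frac{\|y^{-1}\|^2}{2\tau}\le\frac{\|y^0\|^2}\tau+\tau\|r^0\|^2 .
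\end{gather*}
Thus $W\le(\tau^{-1}+168)\|y^0\|^2+319P(x^0)+\|z_0^0\|^2\le C_0/5$.
\end{proof}

Our first application needs only that the agents be bounded.

\begin{corollary}\label{cor:many}
In the setting of Theorem \ref{thm:main}, suppose $0<\cD<\infty$. Let $T\ge\max\{1,C_0/(\rho\cD^2)\}$, and let $\hat x$ be drawn uniformly from $x^0,\dots,x^T$.
\begin{enumerate}
\item We have $\E\|r(\hat x)\|^2\le3001\,\cD^2$ and $\E|f(\hat x)-d^*|\le3001\,\rho\cD^2+55\|y^*\|\cD$.
\item As $n\to\infty$, the average $\frac1n\sum_{t=1}^nr^t$ tends to $0$ in mean square, and
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\E f(x^t)\le f^*+3000\,\rho\cD^2 .
\]
\item For the sharing problem \eqref{eq:share}, if $\ell$ is convex on $\R^M$ with an $L_\ell$-Lipschitz gradient, then
\[
\E F(\hat x_1,\dots,\hat x_K)-\inf F\le3001\max\{2\rho,L_\ell\}\,\cD^2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:main} and \eqref{eq:diam}, $\E P(\hat x)\le3001\rho\cD^2$. Part 1 follows from \eqref{eq:fgap}.

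For part 2, the average residual equals $(y^n-y^0)/(\tau\rho n)$, whose mean square is $O(1/n)$ by \eqref{eq:main}. Now average the identity $f(x^t)=d^*+G(x^t)-\ip{y^*}{r^t}$.

For part 3, note that $F(x_1,\dots,x_K)-d^*=\sum_{k\ge1}G_k(x_k)+G_0(x_0+r(x))$. The function $G_0$ is nonnegative and has an $L_\ell$-Lipschitz gradient, so $\|\nabla G_0\|^2\le2L_\ell G_0$. This gives $G_0(x_0+r)\le2G_0(x_0)+L_\ell\|r\|^2$. Hence $F-d^*\le\max\{2,L_\ell/\rho\}P$.
\end{proof}

To interpret the bounds, consider $K$ agents with uniformly bounded sets, matrices and costs, with $\|y^*\|$ and $\|y^0\|$ bounded and block $0$ absent. Take $\rho=1/K$ and $\tau=10^{-3}$. Then $\cD^2$ and $C_0$ are $O(K)$. After $O(K)$ sweeps, the errors in part 1 are $O(\sqrt K)$, while the cost and the resource use have the natural scale $K$. For $\rho\le L_\ell$, the bound in part 3 has the order $L_\ell\cD^2$ of the dimension-free estimate of the relaxation gap in \cite{BLOPW}.

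When there is no duality gap, the error can disappear altogether.

\begin{corollary}\label{cor:exact}
In the setting of Theorem \ref{thm:main}, suppose that Assumption B holds and $\rho\le\mu/2000$. Then $\sum_{t\ge0}\E P(x^t)\le C_0$. Almost surely, $f(x^t)\to f^*$ and $A_kx_k^t\to A_kx_k^*$ for all $k\ge0$.
\end{corollary}

\begin{proof}
Here $\cE(1000\rho)=0$, so $\sum_t\E P(x^t)\le C_0$ and $P(x^t)\to0$ almost surely. Conclude as in Theorem \ref{thm:classical}.
\end{proof}

The threshold in Corollary \ref{cor:exact} does not involve $K$. For comparison, the classical condition for the cyclic multi-block ADMM asks that all blocks be strongly convex and that $\rho=O(\mu/K)$ \cite{HY}.

\subsection{Randomly Perturbed Costs}

The estimate \eqref{eq:diam} charges every agent. In fact, an agent contributes to $\cE(\lambda)$ only if it is nearly indifferent between distant decisions at the price $y^*$. Random perturbations make such near ties rare, an idea familiar from the smoothed analysis of discrete optimization \cite{BV}. Since $y^*$ depends on the perturbation, we need an estimate that is uniform in the price.

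\medskip\noindent{\bf Assumption C.} For $k\ge1$ we have $N_k\le N$, $\|A_k\|\le1$, ${\rm diam}\,X_k\le D$ and
\[
g_k(x_k)=\hat g_k(x_k)+\ip{c_k}{x_k}.
\]
The functions $\hat g_k$ are bounded below, and the vectors $c_k\sim\mathcal N(0,\sigma^2I)$ are independent. Assumption A holds for almost every $c$, with $y^*$ and $\xi$ depending on $c$.

\begin{lemma}\label{lem:smoothed}
Suppose Assumption C holds. Fix $\lambda>0$ and $\epsilon\in(0,1)$. With probability at least $1-\epsilon$,
\[
\cE(\lambda)\le\lambda D^2\Big[\frac{52K\lambda D\sqrt N}{\sigma}+2M\log\Big(3+\frac{\sqrt M\|y^*\|}{\lambda D}\Big)+\log\frac1\epsilon\Big].
\]
\end{lemma}

\begin{proof}
Let $\varphi_k(v)=\sup_{x\in X_k}\{-\hat g_k(x)-\ip vx\}$, which is a finite convex function. Let $\eta=2\lambda D$, let $Z$ be a standard Gaussian vector in $\R^{N_k}$, and define
\[
Y_k(y):=\min\Big\{1,\ \frac{13}{\lambda D^2}\big[\E_Z\varphi_k(v+\eta Z)-\varphi_k(v)\big]\Big\}\in[0,1],\qquad v=c_k+A_k^Ty .
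\]
We claim that
\begin{equation}\label{eq:claim}
\cE(\lambda)\le\lambda D^2\sum_{k=1}^KY_k(y)\qquad\text{whenever }\|y-y^*\|\le\lambda D .
\end{equation}
It suffices to bound $\lambda\|x-\xi\|^2-G_k(x)$ by $\lambda D^2Y_k(y)$, for every $x\in X_k$ and every value $\xi$ of $\xi_k$. This quantity is clearly at most $\lambda D^2$. Put $v^*=c_k+A_k^Ty^*$ and $h=\lambda(\xi-x)$. Test the supremum defining $\varphi_k(v^*+h)$ at $x$, and the one defining $\varphi_k(v^*-h)$ at $\xi$. This gives
\[
\lambda\|x-\xi\|^2-G_k(x)\le\varphi_k(v^*+h)+\varphi_k(v^*-h)-2\varphi_k(v^*).
\]
Choose $p\in\partial\varphi_k(v)$, and let $B(a)=\varphi_k(v+a)-\varphi_k(v)-\ip pa\ge0$. The right side above is at most $2\max_{\|a\|\le\eta}B(a)$.

If $\|a\|\le\eta$, convexity shows that $B\ge B(a)$ on a half-space that contains $a$. The vector $\eta Z$ lies in this half-space with probability at least $\Pr(Z_1\ge1)>2/13$. Hence
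\[
2B(a)\le13\,\E_ZB(\eta Z)=13\big[\E_Z\varphi_k(v+\eta Z)-\varphi_k(v)\big],
\]
which proves \eqref{eq:claim}.

Now fix $y$, and let $\sigma'=(\sigma^2+\eta^2)^{1/2}$. The mean over $c_k$ of the last bracket is
\[
\E\varphi_k(A_k^Ty+\sigma'Z)-\E\varphi_k(A_k^Ty+\sigma Z)\le(\sigma'-\sigma)\,\E\sup_{x\in X_k}\ip{-Z}{x}\le\frac{\eta^2}{2\sigma}D\sqrt N .
\]
Thus $\sum_k\E Y_k(y)\le\omega:=26K\lambda D\sqrt N/\sigma$. The variables $Y_k(y)$ are independent, and $e^Y\le1+2Y$ on $[0,1]$. Markov's inequality therefore gives
\[
\Pr\Big(\sum_kY_k(y)>2\omega+\alpha\Big)\le e^{-\alpha}.
\]
Apply this at each point $y=2\lambda Dn/\sqrt M$, $n\in\mathbb Z^M$, with $\alpha=\log(1/\epsilon)+2\sum_i\log(2+2|n_i|)$. The failure probabilities add up to less than $\epsilon$, because $\sum_{j\in\mathbb Z}(2+2|j|)^{-2}<1$. The grid point nearest to $y^*$ satisfies $\|y-y^*\|\le\lambda D$ and $2+2|n_i|\le3+\sqrt M\|y^*\|/(\lambda D)$. The lemma now follows from \eqref{eq:claim}.
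\end{proof}

\begin{theorem}\label{thm:smoothed}
Suppose Assumption C holds, $0<\tau\le10^{-3}$ and $\lambda:=1000\rho\le\sigma/(KD\sqrt N)$. For $\epsilon\in(0,1)$, let
\[
\beta=52+2M\log\Big(3+\frac{\sqrt M\|y^*\|}{\lambda D}\Big)+\log\frac1\epsilon .
\]
With probability at least $1-\epsilon$ over the costs, the following holds for Algorithm 1 from every starting point. If $T\ge\max\{1,C_0/(\rho\beta D^2)\}$ and $\hat x$ is drawn uniformly from $x^0,\dots,x^T$, then
\[
\E\|r(\hat x)\|^2\le3001\,\beta D^2,\qquad\E|f(\hat x)-d^*|\le3001\,\rho\beta D^2+55\|y^*\|D\sqrt\beta .
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:smoothed} gives $\cE(\lambda)\le\lambda\beta D^2$. Repeat the proof of Corollary \ref{cor:many}(1), with $\beta D^2$ in place of $\cD^2$.
\end{proof}

Fix $\sigma$, $D$, $N$ and $\epsilon$, and take $\rho$ of order $1/K$. If $M\le K$ and $\|y^*\|$ is at most polynomial in $K$, then $\beta=O(M\log K)$. The constraint violation is then $O(D\sqrt{M\log K})$. The Shapley--Folkman--Starr theorem \cite{Starr} guarantees the existence of a point with violation $O(D\sqrt M)$, and the first example below shows that this order cannot be improved.

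\subsection{Necessity of the Hypotheses}

\begin{proposition}\label{prop:sharp}
There are instances of \eqref{eq:P}, with block $0$ absent and satisfying Assumption A, that have the following properties.
\begin{enumerate}
\item (Error term.) For each $K$, there is an instance with $M=K=\cD^2$ in which $\|r(x)\|^2=\cD^2/4$ for all $x$. For each even $K$ and each $\rho$, there is an instance in which Algorithm 1 stays at a feasible point with $f(x)-f^*=\rho\cD^2/4>0$.
\item (Random order.) For all $\tau\in(0,1]$ and $\epsilon>0$, there is a feasible convex instance with $M=2$ and $\cD^2\le\epsilon$ in which the cyclic order, with dual step $\tau\rho$, gives $\|r^t\|=1$ for all $t$.
\item (Damping.) Let $\rho=\tau=1$. For all $\lambda$ and $T$, there is an instance with $M=1$, $\cE(\lambda)=0$, $|y^0-y^*|=1$ and $P(x^0)=6$ in which Algorithm 1 gives $P(x^t)=6$ for all $t\le T$, with probability at least $1/2$.
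\end{enumerate}
In particular, \eqref{eq:main} fails for the cyclic order and for $\tau=1$, whatever numerical constants are used in it.
\end{proposition}

\begin{proof}
(1) For the first instance, take $X_k=\{0,1\}$, $g_k=0$, $A_k$ the $k$th unit vector, and $q=(\frac12,\dots,\frac12)$.

For the second, take $X_k=\{0,1\}$ with the constraint $\sum_kx_k=K/2$. Let $g_k(x)=\rho x/4$ for $k\le K/2$, and $g_k(x)=-\rho x/4$ otherwise. Start from $y=0$, with $x_k=1$ exactly for $k\le K/2$. Changing one variable saves $\rho/4$ and incurs a penalty $\rho/2$, so nothing moves. The cost exceeds the optimum by $\rho K/4$.

(2) Let $\kappa=(2-\tau)/(2+\tau)\in(0,1)$. Choose angles $0=\alpha_0<\dots<\alpha_n=\pi$, with increments less than $\pi/2$, such that $\prod_i\cos(\alpha_i-\alpha_{i-1})=\kappa$. This is possible by continuity: the product is close to $1$ for many equal increments, and it tends to $0$ as one increment tends to $\pi/2$.

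For $i=1,\dots,n$, let $A_i\in\R^2$ be a unit normal to the line at angle $\alpha_i$, and let $g_i=0$ and $X_i=[-2,2]$. Put $e=(1,0)^T$, $q=-e$, $x^0=0$ and $y^0=\rho\tau e/2$. As long as the bounds are inactive, the update of block $i$ projects $y/\rho+r$ onto the $i$th line. The first sweep therefore maps $(1+\frac\tau2)e$ to $-\kappa(1+\frac\tau2)e=-(1-\frac\tau2)e$. All steps have length at most $3/2$, so the bounds are indeed inactive. We obtain $r^1=-e=-r^0$ and $y^1=-y^0$. The second sweep takes the opposite steps, and the iteration has period two. The point $(x^0+x^1)/2$ is feasible, and A2 holds with $y^*=0$.

Now replace each block by $j$ consecutive copies with range $[-2/j,2/j]$. Updating the copies in turn moves their sum to the same minimizer as before, because each copy either reaches that minimizer or goes to its bound in the required direction. The residuals and $C_0$ are unchanged, while $\cD^2=16n/j$ is arbitrarily small.

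(3) Choose an integer $n\ge\lambda$. Let $X_k=\{-1/n,0,1/n\}$, $g_k(x)=|x|$, $A_k=1$ and $q=0$. Then $y^*=0$, $\xi=0$ and $\cE(\lambda)=0$. Start from $y=1$, with $2n$ agents at $1/n$ and the others at $0$. Thus $r=2$, $P=6$ and $w=3$.

With probability at least $1-4n^2/K$, the first $2n$ agents in the sweep are all at $0$. Each of them then moves to $-1/n$, and the price falls to $1$. From then on, each agent faces $|w-x_k|\le1$ and chooses $0$. Indeed, the price changes only when one of the $2n$ original agents returns to $0$, which lowers it by $1/n$. The iteration ends with $2n$ agents at $-1/n$, $r=-2$ and $y=-1$. This is the mirror image of the initial state. Taking $K\ge8n^2T$ completes the proof.
\end{proof}

\section{Extensions}\label{sec:ext}

We have shown that the ADMM, applied directly to a nonconvex problem, approaches the value of its convex relaxation up to the error $\cE$. The proof uses only one property of an agent, namely that it solves its own subproblem globally. Several further models are therefore covered.

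\begin{enumerate}
\item \emph{Nonlinear coupling.} For $k\ge1$, the term $A_kx_k$ can be replaced by an arbitrary map $a_k(x_k)$. It suffices to take the graph of $a_k$ as the new set $X_k$. Theorem \ref{thm:main} and its corollaries apply without change.

\item \emph{Exact feasibility for inequalities.} Consider the constraints $\sum_{k\ge1}A_kx_k\le b$. Run Algorithm 1 with a nonnegative slack as block $0$ and with $q=b-\eta\mathbf 1$, following the tightening idea of \cite{Vuj}. Suppose the tightened problem satisfies Assumption A with multiplier $y^*$. Since $G\ge0$, its relaxed value is at most $f^*+\eta\|y^*\|_1$, where $f^*$ refers to the original problem. Thus an iterate with $\|r\|\le\eta$ satisfies the original constraints and costs at most $f^*+G+2\eta\|y^*\|_1$. For $\eta=110\cD$, the point $\hat x$ of Corollary \ref{cor:many} is such an iterate with probability at least $3/4$.

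\item \emph{A nonconvex shared cost.} If $\ell$ in \eqref{eq:share} is not convex, its variable can be treated as one more agent. Theorem \ref{thm:main} still holds, but this agent adds its own term to $\cE$. The term vanishes if the agent satisfies the growth condition of Assumption B with $\mu\ge2000\rho$. In general it can be large.
\end{enumerate}

The results have limitations. The subproblems must be solved globally, which is realistic for small or structured blocks. When $\cE>0$, the guarantee concerns a typical iterate rather than the last one. The numerical constants are large and have not been optimized, and we do not claim a better running time than that of methods designed for the relaxation. Two questions remain open: what is the largest $\tau$ for which a bound of the form \eqref{eq:main} holds, and can block $0$ be updated in every sweep?

\end{document}
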